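\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lw}{\operatorname{lw}}
\newcommand{\conv}{\operatorname{conv}}
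\newcommand{\MS}{\operatorname{SS}}

\title{The lattice width of thin polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice polytope is called thin if its local $h^*$-polynomial vanishes.
We answer the question of Borger, Kretschmer, and Nill on the possible lattice widths of thin polytopes.
In every dimension $d$ the width is at most two, and for odd $d$ it equals one.
Moreover, a thin polytope $P$ of width two satisfies
\[
 \vol(P)\le d^{\,d}(d+1)!.
\]
Thus in each dimension all but finitely many thin polytopes are Cayley polytopes.
The proofs count vanishing coordinates on cosets of the finite group of a lattice simplex, and use vanishing cycles to reach arbitrary polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Consider a lattice polytope $P\subset\R^d$ of dimension $d\ge1$.
Its \emph{local $h^*$-polynomial}, introduced by Stanley \cite{Stanley}, is
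\[
 \ell^*_P(t)=\sum_{\emptyset\le F\le P}(-1)^{d-\dim F}\,h^*_F(t)\,g_F(t).
\]
Here $F$ runs over the faces of $P$, the polynomial $h^*_F$ is the usual $h^*$-polynomial, and $g_F$ is the toric $g$-polynomial of the dual of the interval $[F,P]$.
We put $\dim\emptyset=-1$ and $h^*_\emptyset=1$, and we denote the normalized volume by $\vol(F)=h^*_F(1)$.
The coefficients of $\ell^*_P$ are nonnegative \cite{Karu}, and $P$ is called \emph{thin} if $\ell^*_P=0$.
See \cite[Section~2]{BKN} for a survey.

The problem of classifying thin simplices goes back to Gelfand, Kapranov, and Zelevinsky \cite[11.4.B]{GKZ}.
Borger, Kretschmer, and Nill \cite{BKN} extended it to polytopes.
The \emph{lattice width} $\lw(P)$ is the least value of $\max_Pu-\min_Pu$ over all nonzero integral linear forms $u$, and the polytopes of width one are the \emph{Cayley polytopes}.
The question of which widths occur for thin polytopes is \cite[Question~3.19]{BKN}.
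It is recorded as open in \cite[Section~6.2]{Selyanin}, together with a reference to related conjectures of Kurylenko.
Our first theorem answers it.

\begin{theorem}\label{thm:width}
Every thin lattice polytope $P$ of dimension $d\ge1$ has the following properties.
\begin{enumerate}
\item If $d$ is odd, then $\lw(P)=1$.
\item If $d$ is even, then $\lw(P)\le2$.
\end{enumerate}
\end{theorem}

All these values occur.
Lattice pyramids are thin of width one.
For even $d$, twice a unimodular $d$-simplex is thin of width two.

For comparison, thin polytopes have been classified for $d\le3$, and thin Gorenstein polytopes have width one \cite[Corollary~6.7]{BKN}.
Kurylenko \cite{Kurylenko} classified the thin simplices of dimension four by means of linear codes.
Further constructions of thin polytopes appear in \cite{KN,Selyanin}.
A thin polytope has no interior lattice point, so the flatness theorem bounds its width in terms of $d$.
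Such a bound is necessarily at least $d$.
We know of no earlier bound independent of the dimension.

There are infinitely many thin polytopes of width one in each dimension $d\ge2$.
The case of width two is quite different.

\begin{theorem}\label{thm:finite}
Let $P$ be a thin lattice polytope of dimension $d$ with $\lw(P)=2$.
Then every $d$-simplex spanned by vertices of $P$ has normalized volume at most $(d+1)!$, and
\[
 \vol(P)\le d^{\,d}(d+1)!.
\]
In particular, up to unimodular equivalence, only finitely many thin polytopes of a given dimension are not Cayley polytopes.
\end{theorem}

Example~\ref{ex:family} shows that these exceptions need not be simplices.
We do not classify them, and we do not expect the volume bound to be optimal.

One step in the proof of Theorem~\ref{thm:finite}, Proposition~\ref{prop:count}, uses a count like that of Tsuchiya \cite[Section~3]{Tsuchiya}.
To bound the volume of a simplex with trinomial $h^*$-polynomial, he splits its finite group into cosets of a subgroup and counts how often each coordinate vanishes on each coset.
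A simplex is thin exactly when every element of its group has a vanishing coordinate, so thinness is open to the same kind of count.
For both theorems we work with a number $\nu(P,\beta)$ attached to any polytope $P$ and any coset $\beta$ of the lattice.
The main new step, Proposition~\ref{prop:descent}, shows that the condition $\nu(P,\beta)=0$ passes to suitable projections of $P$, provided that the coset is allowed to change.

Several other ideas are borrowed.
Expanding a product $\prod(1-z_v)$ to find zero-sum subsequences is a classical device \cite{Olson}.
The factorial in Theorem~\ref{thm:finite} arises as in Neumann's lemma on coset coverings \cite{Neumann}.
The interpretation of Newton numbers by vanishing cycles goes back to \cite{Kouchnirenko,GKZ}.
The passage from subvarieties of a toric variety to lattice projections is in the spirit of \cite{Ito}.

Section~\ref{sec:cosets} defines $\nu(P,\beta)$ and treats polytopes with at most $d+2$ vertices.
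Section~\ref{sec:descent} constructs the projections, and Section~\ref{sec:width} deduces Theorem~\ref{thm:width}.
Section~\ref{sec:two} proves Theorem~\ref{thm:finite} and ends with examples and a question.

\section{Finite groups and their cosets}\label{sec:cosets}

From now on we allow $d=0$, and we do not regard a point as a Cayley polytope.
Put $M=\Z^{d+1}$, let $N$ be the dual lattice, and let $w\in N$ be the last coordinate.
We place $P$ in the hyperplane $w=1$, so that widths are measured by the elements of $N\setminus\Z w$.
A lattice simplex is identified with its set of vertices.

For a finite set $A\subset P\cap M$ and $\beta\in M_\C=M\otimes\C$, define
\[
 \Lambda_A(\beta)=\Bigl\{x\in(\C/\Z)^A:\sum_{v\in A}x_vv\in\beta+M\Bigr\},
 \qquad \Lambda_A=\Lambda_A(0).
\]
Write $\C A$ for the complex linear span of $A$.
The set $\Lambda_A(\beta)$ is a coset of the group $\Lambda_A$ if $\beta\in M+\C A$, and it is empty otherwise.
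For a simplex $\sigma$, the group $\Lambda_\sigma$ is finite of order $\vol(\sigma)$; see \cite{BH}.
Let $b_\sigma(\beta)$ be the number of elements of $\Lambda_\sigma(\beta)$ with no zero coordinate.
Sorting the elements by their support gives
\begin{equation}\label{eq:support}
 |\Lambda_\sigma(\beta)|=\sum_{\tau\subseteq\sigma}b_\tau(\beta).
\end{equation}

For a face $F$ of $P$, possibly empty, put $\vol_\beta(F)=\vol(F)$ if $\beta\in M+\C F$, and $\vol_\beta(F)=0$ otherwise.
Define
\begin{equation}\label{eq:nu}
 \nu(P,\beta)=\sum_{\emptyset\le F\le P}(-1)^{d-\dim F}g_F(1)\vol_\beta(F),
 \qquad
 \mu(\beta)=e^{2\pi i\langle w,\beta\rangle}.
\end{equation}
Then $\nu(P,0)=\ell^*_P(1)$, so $P$ is thin if and only if $\nu(P,0)=0$.

Let $\cT$ be a lattice triangulation of $P$, and let $\tau\in\cT$ be a simplex, possibly empty.
For a face $F\supseteq\tau$, let $c_F(\tau)$ be the number of simplices $\sigma\in\cT$ with $\tau\subseteq\sigma\subseteq F$ and $\dim\sigma=\dim F$.
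Set
\begin{equation}\label{eq:e}
 e_\cT(\tau)=\sum_{\tau\subseteq F\le P}(-1)^{d-\dim F}g_F(1)\,c_F(\tau).
\end{equation}
This is the value at $1$ of the relative local $h$-polynomial of $\cT$ at $\tau$.
That polynomial has nonnegative coefficients by a theorem of Katz and Stapledon \cite[Theorem~6.1]{KatzStapledon}.
Hence $e_\cT(\tau)\ge0$.

The following formula is known for $\beta=0$; see \cite[Lemma~7.12]{KatzStapledon}.

\begin{lemma}\label{lem:decomposition}
One has
\[
 \nu(P,\beta)=\sum_{\tau\in\cT}b_\tau(\beta)\,e_\cT(\tau).
\]
If $P$ is a simplex, then $\nu(P,\beta)=b_P(\beta)$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:support} over the maximal simplices of $\cT$ in $F$ gives
\[
 \vol_\beta(F)=\sum_{\tau\in\cT,\ \tau\subseteq F}b_\tau(\beta)\,c_F(\tau).
\]
Substitute this in \eqref{eq:nu}.
For a simplex all $g_F$ equal $1$, and the last assertion follows from \eqref{eq:support} by inclusion--exclusion.
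\end{proof}

Now let $A$ be the set of vertices of $P$.
Regard $z_v=e^{2\pi ix_v}$ as a function on the nonempty coset $\Lambda_A(\beta)$, and write $z^m=\prod_vz_v^{m_v}$ for $m\in\Z^A$.
The group $\Lambda_A$ is the kernel of the map of tori $(\C/\Z)^A\to M_\C/M$.
Its annihilator in $\Z^A$ is therefore the image of $N$.
Thus $z^m$ and $z^{m'}$ are proportional on $\Lambda_A(\beta)$ if and only if
\begin{equation}\label{eq:proportional}
 m-m'=(\langle u,v\rangle)_{v\in A}\qquad\text{for some }u\in N.
\end{equation}
Pairwise nonproportional monomials are linearly independent, since distinct characters of $\Lambda_A$ are.
We write $\mathbf 1_I\in\Z^A$ for the indicator vector of $I\subseteq A$.

\begin{proposition}\label{prop:simplex}
Let $P$ be a simplex with $\nu(P,\beta)=0$.
\begin{enumerate}
\item If $P$ is not a Cayley polytope, then $\mu(\beta)=(-1)^d$.
\item If $d\ge1$, then $\lw(P)\le2$.
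\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:decomposition}, every element of $\Lambda_A(\beta)$ has a zero coordinate.
Hence on this coset
\[
 0=\prod_{v\in A}(1-z_v)=\sum_{I\subseteq A}(-1)^{|I|}z^{\mathbf 1_I}.
\]
If $P$ is not a Cayley polytope, then \eqref{eq:proportional} shows that only the terms with $I=\emptyset$ and $I=A$ are constant.
Their sum is $1+(-1)^{d+1}\mu(\beta)$, and it must vanish.
This proves (i).

For (ii), fix $v_0\in A$.
The monomial $z_{v_0}$ must be proportional to some $z^{\mathbf 1_I}$ with $I\ne\{v_0\}$.
Thus $\mathbf 1_I-\mathbf 1_{\{v_0\}}$ is the vector of values of some $u\in N$.
This vector is nonzero and has entries in $\{-1,0,1\}$.
Its entry at $v_0$ is at most $0$, while its other entries are at least $0$.
Since $|A|\ge2$, it is not constant.
Hence $\lw(P)\le2$.
\end{proof}

\begin{proposition}\label{prop:circuit}
If $P$ has $d+2$ vertices and $\nu(P,\beta)=0$, then $\lw(P)\le2$.
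\end{proposition}

\begin{proof}
Let $\sum_v\lambda_vv=0$ be a primitive integral relation among the vertices.
Split $A$ into $A_+$, $A_0$, and $A_-$ according to the sign of $\lambda_v$.
Since all points of $A$ are vertices, $|A_\pm|\ge2$.
The polytope has two triangulations $\cT_\pm$, whose maximal simplices are the sets $A\setminus\{v\}$ with $v\in A_\pm$.

Let $x\in\Lambda_A(\beta)$ have no zero coordinate in $A_0$.
Suppose that it has $p$ zero coordinates in $A_+$ and $q$ in $A_-$.
We claim that $p=q$.
Otherwise we may assume $p>q$, by symmetry.
The support $\tau$ of $x$ then belongs to $\cT_+$, and $b_\tau(\beta)\ge1$.
In $\cT_+$ we have $c_P(\tau)=p$.
A proper face $F\supseteq\tau$ contains $A_0$.
By the relation, it omits a vertex from each of $A_+$ and $A_-$, so it is a simplex and $c_F(\tau)=1$.
If $q=0$, there is no such face, and $e_{\cT_+}(\tau)=p$.
If $q\ge1$, then $\tau\in\cT_-$ as well, and \eqref{eq:e} gives
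\[
 e_{\cT_+}(\tau)=e_{\cT_-}(\tau)+p-q.
\]
In both cases $e_{\cT_+}(\tau)>0$, which contradicts Lemma~\ref{lem:decomposition}.

The coset $\Lambda_A(\beta)$ is stable under $(z_v)\mapsto(z_vs^{\lambda_v})$ for $s\in\C^*$.
Fix a point of it with $z_v\ne1$ for all $v\in A_0$, and consider the polynomials
\[
 \prod_{v\in A_+}(1-z_vs^{\lambda_v}),\qquad
 \prod_{v\in A_-}(1-z_v^{-1}s^{-\lambda_v})
\]
in $s$.
Each factor has simple roots.
By the claim, the two polynomials therefore have the same roots with the same multiplicities.
Both have constant term $1$, so they are equal.
Setting $s=1$, we obtain the identity
\[
 \prod_{v\in A_0}(1-z_v)\cdot
 \Bigl(\prod_{v\in A_+}(1-z_v)-\prod_{v\in A_-}(1-z_v^{-1})\Bigr)=0
\]
on all of $\Lambda_A(\beta)$.

Fix $v_0\in A_+$.
The monomial $z_{v_0}$ occurs exactly once in the expansion of the left-hand side.
It is therefore proportional to another monomial $z^m$ of that expansion.
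The vector $m-\mathbf 1_{\{v_0\}}$ is nonzero and has entries in $\{-1,0,1\}$.
Its entry at $v_0$ is at most $0$, and its entry at any other point of $A_+$ is at least $0$.
Hence it is not constant, and \eqref{eq:proportional} gives $\lw(P)\le2$.
\end{proof}

\section{Vanishing cycles and projections}\label{sec:descent}

Let $X$ be the affine toric variety whose coordinate ring is spanned by the monomials $x^m$ with $m\in M\cap\R_{\ge0}P$.
Its dense torus $T$ has cocharacter lattice $N$.
Its orbits $O_F$ correspond to the faces of $P$, with $\dim O_F=\dim F+1$.
Let $\cL_\beta$ be the rank-one local system on $T$ with monodromy $e^{2\pi i\langle u,\beta\rangle}$ along $u\in N$.
Let $\cI_\beta$ be the intermediate extension of $\cL_\beta[d+1]$ to $X$.

Choose lattice points $v_1,\ldots,v_r$ of $P$ that include all vertices, with repetitions allowed, and constants $c_1,\ldots,c_r\in\C^*$.
The map
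\[
 \pi:X\longrightarrow V=\C^r,\qquad x\longmapsto(c_ix^{v_i})_i
\]
is finite, and it is equivariant for a diagonal action of $T$ on $V$.
We call a perverse sheaf $\cK$ on $X$ \emph{thin} if some nonzero homogeneous polynomial on $V^*$ vanishes on the image in $V^*$ of the microsupport
\[
 \MS(\pi_*\cK)\subseteq V\times V^*.
\]

We use standard facts on perverse sheaves, for which we refer to \cite{Dimca,KS}.
Nearby cycles $\psi$ and vanishing cycles $\phi$ are shifted so as to preserve perversity, and they commute with $\pi_*$.
The functor $\pi_*$ is exact.
The characteristic cycle of a perverse sheaf is effective, additive in exact sequences, and supported on the whole microsupport.
In particular, every composition factor of a thin perverse sheaf is thin.

\begin{lemma}\label{lem:dictionary}
The perverse sheaf $\cI_\beta$ is thin if and only if $\nu(P,\beta)=0$.
\end{lemma}

\begin{proof}
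The microsupport of $\pi_*\cI_\beta$ is a finite union of conormal varieties of cones in $V$.
The conormal variety of a cone of positive dimension does not dominate $V^*$.
Indeed, it has dimension $r$, and its projection to $V^*$ is invariant under scaling in $V$.
Thus $\cI_\beta$ is thin if and only if $\{0\}\times V^*$ has multiplicity zero in the characteristic cycle.

Let $f$ be the pullback to $X$ of a general linear form on $V$.
The multiplicity in question is the Euler characteristic of the stalk of $\phi_f\cI_\beta$ at the origin $O_\emptyset$.
Since $f$ is homogeneous, its Milnor fiber there may be replaced by $\{f=1\}$.
The multiplicity therefore equals
\begin{equation}\label{eq:multiplicity}
 \chi_\emptyset-\sum_{F\ne\emptyset}\chi_F\cdot\chi(O_F\cap\{f=1\}),
\end{equation}
where $\chi_F$ is the Euler characteristic of the stalk of $\cI_\beta$ at a point of $O_F$.
Kouchnirenko's theorem \cite{Kouchnirenko} gives
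\[
 \chi(O_F\cap\{f=1\})=(-1)^{\dim F}\vol(F).
\]

The stabilizer of a point of $O_F$ is the subtorus with cocharacter lattice $N\cap F^\perp$.
The local system $\cL_\beta$ is trivial on it exactly when $\beta\in M+\C F$.
In that case $\cL_\beta$ extends across $O_F$, and the stalk agrees with that of the ordinary intersection complex.
Then $\chi_F=(-1)^{d+1}g_F(1)$ by \cite{DL,Fieseler}.
In the other case the stalk vanishes.
To see this, note that the pullback of $\cI_\beta$ under the action $T\times X\to X$ is $\cL_\beta\boxtimes\cI_\beta$.
Its restriction to the product of the stabilizer and the point is constant, which is impossible if the stalk is nonzero.
Substituting in \eqref{eq:multiplicity} gives $\nu(P,\beta)$.
\end{proof}

The next lemma uses the following estimate, which is the combination of \cite[Theorem~6.4.1]{KS} and \cite[Proposition~8.6.3]{KS}.
Let $\cF$ be a constructible complex on $Y\times\C$, where $Y$ is a complex vector space, and let $t$ be the last coordinate.
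If $(y,\eta)$ belongs to $\MS(\psi_t\cF)$ or to $\MS(\phi_t\cF)$, then there are points $(y_j,t_j;\eta_j,\theta_j)\in\MS(\cF)$ and numbers $\kappa_j>0$ with
\begin{equation}\label{eq:estimate}
 y_j\to y,\qquad t_j\to0,\qquad\eta_j\to0,\qquad\kappa_j\eta_j\to\eta.
\end{equation}
In the case of $\psi_t$ one may require $t_j\ne0$, and in the case of $\phi_t$ one may require $\theta_j\to1$.

For $u\in N$ and a perverse sheaf $\cK$ on $X$, define
\[
 \alpha_u:X\times\C^*\longrightarrow X,\quad(x,t)\longmapsto u(t)^{-1}x,
 \qquad
 \Psi_u\cK=\psi_t(\alpha_u^*\cK[1]).
\]
This is again a perverse sheaf on $X$.

\begin{lemma}\label{lem:stable}
Let $\cK$ be a thin perverse sheaf on $X$.
\begin{enumerate}
\item If $f$ is the pullback of a nonzero linear form on $V$, then $\phi_f\cK$, extended by zero to $X$, is thin.
\item For every $u\in N$, the perverse sheaf $\Psi_u\cK$ is thin.
\end{enumerate}
\end{lemma}

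\begin{proof}
Let $p\ne0$ be a homogeneous polynomial on $V^*$ vanishing on $\MS(\pi_*\cK)$.

For (i), write $V=Y\times\C$ so that the linear form is $t$.
Let $p_0\ne0$ be the homogeneous part of lowest degree $e$ of the polynomial $\eta\mapsto p(\eta,1)$.
Let $(y,\eta)\in\MS(\phi_t\pi_*\cK)$, and take a sequence as in \eqref{eq:estimate}.
Then
\[
 0=\kappa_j^e\,p(\eta_j/\theta_j,1)\longrightarrow p_0(\eta).
\]
Extension by zero from $Y$ to $V$ replaces the set of covectors by its preimage under $V^*\to Y^*$.
Hence the pullback of $p_0$ to $V^*$ shows that $\phi_f\cK$ is thin.

For (ii), choose the integer $e$ so that $p_t(\eta)=t^{-e}p(u(t)^*\eta)$ is polynomial in $t$ with $p_0\ne0$.
Let $\cF$ be the direct image of $\alpha_u^*\cK[1]$ on $V\times\C^*$, extended by zero to $V\times\C$.
By equivariance, every $(y,t;\eta,\theta)\in\MS(\cF)$ with $t\ne0$ satisfies $p_t(\eta)=0$.
For $(y,\eta)\in\MS(\psi_t\cF)$, a sequence as in \eqref{eq:estimate} gives
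\[
 0=p_{t_j}(\kappa_j\eta_j)\longrightarrow p_0(\eta).\qedhere
\]
\end{proof}

Let $N'\subseteq N$ be a saturated sublattice containing $w$.
The image $P'$ of $P$ under $M\to M'=\operatorname{Hom}(N',\Z)$ is a lattice polytope of dimension $\operatorname{rank}N'-1$.
We call $P'$ a \emph{projection} of $P$.
If $\dim P'\ge1$, then $\lw(P)\le\lw(P')$.
In particular, if $P$ is not a Cayley polytope, then neither is $P'$.

A perverse sheaf on $T$ is \emph{monodromic} along a subtorus if its cohomology sheaves are locally constant on the orbits of that subtorus; see \cite{Verdier}.
Equivalently, its microsupport annihilates the corresponding vector fields.
This property therefore passes to composition factors.
On a simple perverse sheaf that is monodromic along $w(\C^*)$, the monodromy along $w$ is a scalar.

\begin{proposition}\label{prop:descent}
Suppose $\nu(P,\beta)=0$.
Let $f\ne0$ be a linear combination of the monomials $x^v$, where $v$ runs over the vertices of $P$.
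Let $\Gamma$ be an irreducible component of the critical locus of $f$ on $T$, and put $k=\dim\Gamma$.
Let $\zeta$ be an eigenvalue of the monodromy on the reduced cohomology of the Milnor fiber of $f$ at a general point of $\Gamma$.
Then there are a projection $P'$ of $P$ and $\beta'\in M'_\C$ with
\[
 \dim P'=k-1,\qquad\nu(P',\beta')=0,\qquad\mu(\beta')=\mu(\beta)\zeta^{-1}.
\]
\end{proposition}

\begin{proof}
Define $\pi$ using the vertices of $P$.
Since $f$ is homogeneous of degree one for $w$, it vanishes on its critical locus, and $\Gamma$ is stable under $w(\C^*)$.
By Lemmas~\ref{lem:dictionary} and~\ref{lem:stable}(i), the perverse sheaf $\phi_f\cI_\beta$ is thin.
On $T$ it is supported in the critical locus, and its stalks are the reduced cohomology groups of the Milnor fibers.

Split $T=\overline T\times w(\C^*)$, so that $f=x_0\bar f$ with $\bar f$ a function on $\overline T$.
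As $x_0$ runs once around the origin, the Milnor fiber $\{\bar f=\varepsilon/x_0\}$ undergoes the inverse of its monodromy, and $\cL_\beta$ contributes the factor $\mu(\beta)$.
Thus $\phi_f\cI_\beta$ is monodromic along $w(\C^*)$ on $T$.
At a general point of $\Gamma$, its monodromy along $w$ has the eigenvalue
\[
 \mu'=\mu(\beta)\zeta^{-1}.
\]
Consequently, some composition factor $\cK$ has the following properties.
\begin{enumerate}
\item It is simple and thin.
\item Its support has dimension $k$ and meets $T$.
\item On $T$ it is monodromic along a subtorus $T'\supseteq w(\C^*)$, and its monodromy along $w$ is $\mu'$.
\end{enumerate}
Among all pairs $(\cK,T')$ with these properties, choose one with $\dim T'$ maximal.
Let $Z$ be the intersection of the support of $\cK$ with $T$.
It is irreducible and stable under $T'$.

We claim that $\dim T'=k$.
Suppose that $\dim T'<k$.
Then some character of $T/T'$ is nonconstant on a curve in $Z$, and it has a zero at a puncture of the normalization of that curve.
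In a local parameter $t$ at this puncture, the curve has the form
\[
 u(t)^{-1}x(t),\qquad u\in N,\quad x(0)\in T.
\]
The chosen character pairs nontrivially with $u$, so $u(\C^*)\not\subseteq T'$.

Let $\mathcal Z$ be the closure of $\alpha_u^{-1}(Z)$ in $T\times\C$.
It is irreducible of dimension $k+1$ and contains $(x(0),0)$.
Its fiber over $0$ therefore has a component $Z_0$ of dimension $k$.
Above a general point of $Z_0$, the normalization of $\mathcal Z$ is smooth and $t$ is a power of a local coordinate.
Moreover, $\alpha_u^*\cK$ is a nonzero shifted local system there away from $t=0$, since the closure of its singular locus meets $t=0$ in dimension less than $k$.
Hence $\Psi_u\cK$ is nonzero at a general point of $Z_0$.
It has a composition factor $\cK_1$ whose support is the closure of $Z_0$, and $\cK_1$ is thin by Lemma~\ref{lem:stable}(ii).

The action of $T'$ commutes with $u$.
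Thus $\Psi_u\cK$ is monodromic along $T'$ on $T$, with monodromy $\mu'$ along $w$.
It is also monodromic along $u(\C^*)$.
Indeed, the map $(x,t)\mapsto(u(s)x,st)$ preserves $\alpha_u$ and multiplies $t$ by $s$, which does not change the nearby cycles as $s$ varies in a small disc around $1$.
The pair $(\cK_1,T'\cdot u(\C^*))$ now contradicts the maximality of $\dim T'$.
This proves the claim.

It follows that $Z=y_0T'$ is a single orbit, and that $\cK|_Z$ is a shifted irreducible local system.
As $\pi_1(T')$ is abelian, this local system has rank one.
Let $N'$ be the cocharacter lattice of $T'$, and let $P'$ be the corresponding projection, of dimension $k-1$.
The local system is then $\cL_{\beta'}$ for some $\beta'\in M'_\C$ with $\mu(\beta')=\mu'$.

Let $X'$ be the affine toric variety of $P'$.
The map $y\mapsto y_0y$ extends to a finite map $\iota:X'\to X$ that is birational onto the closure of $Z$.
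Hence $\cK=\iota_*\cI_{\beta'}$.
The coordinates of $\pi\circ\iota$ are nonzero multiples of the monomials given by the images of the vertices of $P$, and these images include all vertices of $P'$.
Lemma~\ref{lem:dictionary}, applied to $\pi\circ\iota$, gives $\nu(P',\beta')=0$.
\end{proof}

\section{The general width bound}\label{sec:width}

We prove Theorem~\ref{thm:width} for all cosets at once.

\begin{theorem}\label{thm:coset}
Let $P$ be a lattice polytope of dimension $d\ge0$ that is not a Cayley polytope, and suppose $\nu(P,\beta)=0$.
\begin{enumerate}
\item One has $\mu(\beta)=(-1)^d$.
\item If $d\ge1$, then $\lw(P)=2$.
\end{enumerate}
\end{theorem}

We need the following result of A'Campo \cite{ACampo}.

\begin{proposition}[A'Campo]\label{prop:acampo}
Let $f$ be a nonconstant holomorphic function germ on a complex manifold, with a critical point at the base point.
Then the Lefschetz number of the monodromy of its Milnor fiber is zero.
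\end{proposition}

The critical point need not be isolated.
We also use that the eigenvalues of the monodromy are roots of unity.

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
We use induction on $d$.
Proposition~\ref{prop:simplex} settles the case of a simplex, which includes $d=0$.
Assume that $P$ is not a simplex, let $A$ be its set of vertices, and put
\[
 L=\Bigl\{a\in\C^A:\sum_{v\in A}a_vv=0\Bigr\},
 \qquad\dim L=|A|-d-1\ge1.
\]
For $a\in L\setminus\{0\}$, the function $f_a=\sum_va_vx^v$ is nonzero and has a critical point at $1\in T$.
Let $\Gamma$ be any component of its critical locus through $1$, and put $k=\dim\Gamma$.
Then $1\le k\le d$.

\smallskip
\noindent\emph{The value of $\mu(\beta)$.}
Near a general point of $\Gamma$, the perverse sheaf $\phi_{f_a}(\C[d+1])$ is a local system on $\Gamma$ placed in degree $-k$.
Thus the reduced cohomology of the Milnor fiber at such a point is concentrated in degree $d-k$.
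Let $m$ be its dimension, and let $\zeta_1,\ldots,\zeta_m$ be the eigenvalues of the monodromy.
Proposition~\ref{prop:acampo} gives
\begin{equation}\label{eq:trace}
 \zeta_1+\cdots+\zeta_m=(-1)^{d-k+1}.
\end{equation}
In particular, $m\ge1$.

Apply Proposition~\ref{prop:descent} to each $\zeta_j$.
The resulting projection has dimension $k-1<d$ and is not a Cayley polytope.
By induction,
\[
 \mu(\beta)\zeta_j^{-1}=(-1)^{k-1}\qquad(1\le j\le m).
\]
Hence the $\zeta_j$ are all equal.
Since they have modulus one, \eqref{eq:trace} forces
\begin{equation}\label{eq:rank-one}
 m=1,\qquad\zeta_1=(-1)^{d-k+1}.
\end{equation}
Therefore $\mu(\beta)=(-1)^d$, which is (i).

\smallskip
\noindent\emph{The width.}
If $\dim L=1$, then Proposition~\ref{prop:circuit} gives (ii).
Suppose $\dim L\ge2$.
In logarithmic coordinates, the Hessian of $f_a$ at $1$ is the quadratic form
\[
 y\longmapsto\sum_{v\in A}a_v\langle y,v\rangle^2\qquad(y\in N_\C).
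\]
Since $a\in L$, it descends to the $d$-dimensional space $N_\C/\C w$.
Its determinant on that space is a homogeneous polynomial of degree $d\ge1$ in $a$.
As $\dim L\ge2$, we can choose $a\ne0$ at which the determinant vanishes.

Write $f_a=x_0\bar f$ as in the proof of Proposition~\ref{prop:descent}.
Then $\bar f$ has a degenerate critical point at $1\in\overline T$.
If this critical point were isolated, then $\Gamma$ would be the orbit $w(\C^*)$, and $m$ would be the Milnor number of $\bar f$ at $1$.
Degeneracy would give $m\ge2$, contrary to \eqref{eq:rank-one}.
We may therefore choose $\Gamma$ with $k\ge2$.
Proposition~\ref{prop:descent} yields a projection $P'$ with $1\le\dim P'<d$ and $\nu(P',\beta')=0$.
It is not a Cayley polytope, so induction gives
\[
 2\le\lw(P)\le\lw(P')=2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We have $\nu(P,0)=0$ and $\mu(0)=1$.
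If $\lw(P)\ne1$, then Theorem~\ref{thm:coset} shows that $d$ is even and $\lw(P)=2$.
\end{proof}

\begin{remark}\label{rem:cosets}
For a general coset, width two also occurs in odd dimension.
Let $P$ be a segment of length two with vertices $v_0,v_1$, and let $\beta=v_0/2$.
Then $\Lambda_P(\beta)=\{(1/2,0),(0,1/2)\}$, so $\nu(P,\beta)=0$.
Here $\mu(\beta)=-1$, as Theorem~\ref{thm:coset}(i) requires.
\end{remark}

\section{The case of width two}\label{sec:two}

We now prove Theorem~\ref{thm:finite}.
Let $\tau$ be a nonempty simplex spanned by vertices of $P$.
For $v\in\tau$, put
\[
 d_v(\tau)=|\{x_v:x\in\Lambda_\tau\}|.
\]
The kernel of the $v$th coordinate on $\Lambda_\tau$ is $\Lambda_{\tau\setminus\{v\}}$.
Consequently,
\begin{equation}\label{eq:index}
 \vol(\tau)=d_v(\tau)\vol(\tau\setminus\{v\}).
\end{equation}

Let $\overline P$ be the projection of $P$ given by the lattice of all $u\in N$ that are constant on $\tau$, and denote its lattice by $\overline M$.
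The image of $\tau$ is a single lattice point $v_*$ of $\overline P$.

\begin{lemma}\label{lem:star}
There are lattice triangulations $\cT$ of $P$ and $\overline\cT$ of $\overline P$ with the following properties.
\begin{enumerate}
\item One has $\tau\in\cT$, and every maximal simplex of $\overline\cT$ contains $v_*$.
\item Projection gives a bijection $\sigma\mapsto\bar\sigma$ from the simplices of $\cT$ containing $\tau$ to the simplices of $\overline\cT$ containing $v_*$. It identifies $\sigma\setminus\tau$ with $\bar\sigma\setminus\{v_*\}$.
\item One has $e_\cT(\sigma)=e_{\overline\cT}(\bar\sigma)$ for every $\sigma\in\cT$ containing $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give height $0$ to the vertices of $\tau$ and height $1$ to the other vertices of $P$.
The resulting regular subdivision has $\tau$ as a cell.
Refine it to a triangulation $\cT$ without adding vertices.
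If $\overline P$ is a point, then $\dim\tau=d$ and there is nothing more to prove.

Otherwise, the images of the simplices containing $\tau$ span a simplicial fan at $v_*$, whose support is the tangent cone of $\overline P$ at $v_*$.
Let $G$ be a facet of $\overline P$ not containing $v_*$.
Consider the affine function on $\overline P$ that is $0$ at $v_*$ and $1$ on $G$.
Its pullback to $P$ is bounded above by the heights, with equality exactly at the vertices of $\tau$ and the vertices lying over $G$.
These vertices therefore span a maximal cell of the subdivision.
The simplices of $\cT$ in this cell that contain $\tau$ project to a triangulation of the pyramid $\conv(v_*,G)$.
As $G$ varies, these pyramids subdivide $\overline P$.
This defines $\overline\cT$ and proves (i) and (ii).

The faces of $P$ containing $\tau$ correspond bijectively to the faces of $\overline P$ containing $v_*$.
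The correspondence preserves inclusions and codimensions, and hence the polynomials $g_F$.
By (ii), it also preserves the numbers $c_F(\sigma)$.
Thus (iii) follows from \eqref{eq:e}.
\end{proof}

The next proof is a count of vanishing coordinates on one coset of $\Lambda_\tau$.

\begin{proposition}\label{prop:count}
Suppose that $P$ is thin and is not a Cayley polytope.
Then every nonempty simplex $\tau$ spanned by vertices of $P$ satisfies
\[
 \sum_{v\in\tau}\frac1{d_v(\tau)}\ge1.
\]
\end{proposition}

\begin{proof}
Assume that the sum is less than $1$.
Choose an irrational real number $\theta$ and put $\bar\beta=\theta v_*$.
We show that $\nu(\overline P,\bar\beta)=0$, using the triangulations of Lemma~\ref{lem:star}.

Let $\bar\sigma\in\overline\cT$ satisfy $b_{\bar\sigma}(\bar\beta)>0$.
Then $\theta v_*\in\overline M+\C\bar\sigma$.
An integral linear form $u$ vanishing on $\bar\sigma$ has $\theta\langle u,v_*\rangle\in\Z$, so it also vanishes at $v_*$.
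Thus $v_*\in\C\bar\sigma$.
Since $\bar\sigma\cup\{v_*\}$ lies in a simplex of $\overline\cT$, we conclude that $v_*\in\bar\sigma$.
Let $\sigma\supseteq\tau$ be the corresponding simplex of $\cT$.

Take $\bar x\in\Lambda_{\bar\sigma}(\bar\beta)$ with no zero coordinate.
The kernel of $M_\C\to\overline M_\C/\C v_*$ is $\C\tau$, and $M\to\overline M$ is surjective.
Hence
\[
 \sum_{v\in\sigma\setminus\tau}\bar x_vv\in M+\C\tau.
\]
So there is an element $x\in\Lambda_\sigma$ with $x_v=\bar x_v\ne0$ for all $v\in\sigma\setminus\tau$.

Regard $\Lambda_\tau$ as a subgroup of $\Lambda_\sigma$, and consider the coset $x+\Lambda_\tau$.
The coordinates outside $\tau$ never vanish on it.
A coordinate $v\in\tau$ vanishes either on none of its elements or on exactly $|\Lambda_\tau|/d_v(\tau)$ of them.
By our assumption, some element of the coset has no zero coordinate, and so $b_\sigma(0)>0$.
Since $P$ is thin, Lemmas~\ref{lem:decomposition} and~\ref{lem:star} give
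\[
 e_{\overline\cT}(\bar\sigma)=e_\cT(\sigma)=0.
\]

Lemma~\ref{lem:decomposition} now shows that $\nu(\overline P,\bar\beta)=0$.
But $\overline P$ is not a Cayley polytope, and $\mu(\bar\beta)=e^{2\pi i\theta}\ne\pm1$.
This contradicts Theorem~\ref{thm:coset}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Proposition~\ref{prop:count}, every nonempty simplex $\tau$ spanned by vertices of $P$ has a vertex $v$ with $d_v(\tau)\le|\tau|$.
Equation~\eqref{eq:index} and induction on $|\tau|$ give $\vol(\tau)\le|\tau|!$.
This proves the first assertion.

Choose a $d$-simplex $\sigma$ of largest volume among those spanned by vertices of $P$.
The barycentric coordinates of every vertex of $P$ with respect to $\sigma$ are at most $1$, since otherwise exchanging a vertex would increase the volume.
The region in which all barycentric coordinates are at most $1$ is a translate of $-d\sigma$.
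Therefore
\[
 \vol(P)\le d^{\,d}\vol(\sigma)\le d^{\,d}(d+1)!.
\]
By Lagarias and Ziegler \cite[Theorem~2]{LZ}, lattice polytopes of fixed dimension and bounded volume form finitely many unimodular equivalence classes.
Together with Theorem~\ref{thm:width}, this gives the last assertion.
\end{proof}

The following examples give a lower bound for the largest possible volume.

\begin{example}\label{ex:family}
For $d=2k$, let
\[
 P_k=\conv(\pm e_i,\ e_i+2e_{k+i}:1\le i\le k)\subset\R^{2k}.
\]
Writing $\lambda_i=y_{k+i}/2$, we have
\[
 jP_k=\Bigl\{y:\lambda_1,\ldots,\lambda_k\ge0,\ \sum_{i=1}^k\bigl(|y_i-\lambda_i|+\lambda_i\bigr)\le j\Bigr\}.
\]
Thus $P_k$ has $3k$ vertices and $\vol(P_k)=2^d$.
At a lattice point with all $\lambda_i>0$, each summand is at least $1$.
Hence $kP_k$ has no interior lattice point, and $\deg h^*_{P_k}\le k$.
A lattice polytope of dimension at least twice its degree is thin \cite[Section~3]{BKN}, so $P_k$ is thin.

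An integral linear form of width at most one on $P_k$ must vanish at $e_1,\ldots,e_k$.
Its values at the vertices are then all even, so it is zero.
Therefore $\lw(P_k)=2$.
For $k\ge2$, the polytope $P_k$ is not a simplex.
\end{example}

For even $d$, the largest volume of a thin $d$-polytope of width two thus lies between $2^d$ and $d^{\,d}(d+1)!$.
Our arguments do not determine its order of growth.

\begin{question}\label{que:exponential}
Is there an absolute constant $c$ such that $\vol(P)\le c^{\,d}$ for every thin lattice polytope $P$ of dimension $d$ and width two?
\end{question}

\end{document}
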